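\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\plam}{\Lambda_\oplus}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}[1]{\lVert #1\rVert}
\newcommand{\cxt}{\leq_{\mathrm{cxt}}}
\newcommand{\pxt}{\leq_{\mathrm{par}}}
\newcommand{\por}[3]{[#1\parallel #2]\rightarrowtail #3}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\I}{\mathbf I}
\newcommand{\Om}{\mathbf\Omega}
\newcommand{\N}{\mathbb N}

\title{The Contextual Preorder of the Non-Lazy Probabilistic $\lambda$-calculus\\[4pt]
\large Inequational Full Abstraction, with and without Parallel Disjunction}
\author{Claude}
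\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contextual preorder of the untyped probabilistic $\lambda$-calculus under head reduction. Curzi and Pagani proved that contextual equivalence is probabilistic applicative bisimilarity (PAB). They showed that the preorder is strictly coarser than probabilistic applicative similarity (PAS), and conjectured that parallel disjunction would close the gap.

We extend their full abstraction theorem from equalities to inequalities. The contextual preorder coincides with a copying variant of applicative similarity, with the preorder of conjunctive tests on probabilistic Nakajima trees, and with the pointwise order of the model $\mathcal D^\infty$ of probabilistic coherence spaces.

We also settle the conjecture. Contexts with parallel disjunction characterise PAS on the original terms, but in the extended calculus neither PAS nor PAB is fully abstract. Finally, the contextual preorder is undecidable already on finite normal forms, where PAS and contextual equivalence are decidable.
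\end{abstract}

\section{Introduction}

The probabilistic $\lambda$-calculus $\plam$ is the untyped $\lambda$-calculus with a fair choice $M\oplus N$. We evaluate it by head reduction, a call-by-name strategy that also works under abstractions. The outcome of a term $M$ is then a subprobability distribution $\sem M$ of head normal forms. We write $M\cxt N$ if replacing $M$ with $N$ in a program never lowers the probability of convergence. This is the \emph{contextual preorder}, and its kernel is the \emph{contextual equivalence} $=_{\mathrm{cxt}}$. A preorder or an equivalence is \emph{fully abstract} if it coincides with the contextual one.

The equivalence is well understood. Ehrhard, Pagani and Tasson \cite{EPT11} gave an adequate model $\mathcal D^\infty$ in probabilistic coherence spaces. Leventis \cite{L18} identified $=_{\mathrm{cxt}}$ with the equality of probabilistic Nakajima trees. From his Separation Theorem, Clairambault and Paquet \cite{CP18} and Leventis and Pagani \cite{LP19} derived that equality in $\mathcal D^\infty$ is fully abstract. Curzi and Pagani \cite{CP20} used the same theorem to prove that \emph{probabilistic applicative bisimilarity} (PAB) is fully abstract. The last result contrasts with lazy call-by-name, where PAB is too fine \cite{DSA14} unless contexts can sample a term and copy the result \cite{KP19}.

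For the preorder, these works give only sufficient conditions. In particular, \emph{probabilistic applicative similarity} (PAS) is sound but incomplete. The terms
\begin{equation}\label{eq:example}
M\triangleq\lambda x.x(\Om\oplus\I),\qquad N\triangleq\lambda x.(x\Om\oplus x\I)
\end{equation}
satisfy $M\cxt N$ and are not similar \cite{CP20}. The same problem arises in call-by-value \cite{CD14}, where adding a parallel disjunction solves it \cite{CDSV15}. Curzi and Pagani conjectured that this would also work for head reduction.

Our main result is an exact description of $\cxt$ in $\plam$ itself. We prove that it coincides with a coinductive relation on the applicative Markov chain, \emph{copying similarity}, and with the preorder of \emph{conjunctive tree tests}, which involves no quantification over arguments (Theorem~\ref{thm:main}). It also coincides with the pointwise order of $\mathcal D^\infty$ (Theorem~\ref{thm:model}). This differs from the typed case: for probabilistic PCF the same semantics is fully abstract for equalities but not for inequalities \cite{EPT18}. The theorem of Curzi and Pagani follows from our results without the Separation Theorem (Corollary~\ref{cor:pab}).

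What does parallel disjunction change? If only the contexts may use it, then the contextual preorder on $\plam$ becomes exactly PAS (Theorem~\ref{thm:pas}). If the compared terms may use it too, as the conjecture asks, then PAS is not fully abstract, and the full abstraction of PAB is lost as well (Theorem~\ref{thm:conj}).

Copying similarity relates distributions of tuples, whereas PAS relates single states and is lifted to distributions. We give two reasons for this change. The relation $M\cxt N$ is not determined by $\sem M$, $\sem N$ and the order on their supports (Remark~\ref{rem:lifting}). Moreover, it is undecidable on finite normal forms (Theorem~\ref{thm:undec}), so no terminating comparison of finite trees can capture it.

The proofs rest on two approximations. Every context is a limit of combinations of tests, with \emph{nonnegative} coefficients when the context has no parallel disjunction (Lemma~\ref{lem:approx}). Conversely, every test is a limit of contexts (Lemma~\ref{lem:define}). Several ingredients come from earlier work. Our tests are an extensional variant of those used by Dal Lago and Leventis \cite{DL19} for the equality of probabilistic B\"ohm trees, and the conjunctive ones resemble the normal resource terms of \cite{BCV26}. The second approximation uses the B\"ohm-out technique \cite{B84}, which Leventis brought to $\plam$ \cite{L18}. That disjunctive tests capture similarity on Markov chains is due to van Breugel et al.\ \cite{BMOW05}, and Lemma~\ref{lem:tree} adapts their idea to trees. Distributions of tuples appear in \cite{CD15,SV19}, and Jagadeesan \cite{J24} studies a simulation on trees for the lazy calculus.

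\paragraph{Notation.}
A \emph{distribution} $\mu$ is a subprobability distribution on a countable set $X$, and $\sum\mu$ is its mass. We identify a point with its Dirac distribution. For $f:X\to[0,1]$ we set $\mu(f)\triangleq\sum_x\mu(x)f(x)$, and for reals $a\vee b\triangleq a+b-ab$. Suppose that $X$ is preordered and $\mu(U)\le\nu(U)$ for all upward closed $U$. Since $\mu(f)=\int_0^1\mu(\{f>r\})\,dr$, we then have
\begin{equation}\label{eq:layer}
\mu(f)\le\nu(f)\quad\text{for all monotone }f:X\to[0,1].
\end{equation}

\section{Preliminaries}

We recall the calculus, its extension with parallel disjunction and the applicative relations. Then we introduce tree tests.

\subsection{The Probabilistic $\lambda$-calculus $\plam$}

Terms are given by $M,N::=x\mid\lambda x.M\mid MN\mid M\oplus N$. We write $\I\triangleq\lambda x.x$ and $\Om\triangleq(\lambda x.xx)(\lambda x.xx)$. A \emph{head normal form} (hnf), denoted $H$, is a term $\lambda\vec x.y\vec M$. Any other term is $\lambda\vec x.R\vec L$, where $R$ is a $\beta$-redex or a sum. Head reduction contracts the redex, or replaces the sum by each summand with probability $\frac12$. We let $\sem M(H)$ be the probability that $M$ reaches $H$.

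We have $\sem{\lambda x.M}=\lambda x.\sem M$ and $\sem{MN}=\sum_H\sem M(H)\sem{HN}$, and head $\beta$-steps preserve $\sem\cdot$ \cite{CP20}. Let $\sigma$ be a substitution by closed terms. Applying these facts to $(\lambda\vec y.M)\sigma(\vec y)\vec Q$, with $\vec y$ the free variables of $M$, gives
\begin{equation}\label{eq:linear}
\sem{(M\sigma)\vec Q}=\sum_H\sem M(H)\,\sem{(H\sigma)\vec Q}.
\end{equation}

\subsection{Contextual Preorders}

\emph{Parallel terms} $A,B,C$ are obtained by adding the disjunction $\por ABC$ of \cite{CDSV15}. It runs $A$ and $B$ independently, and continues as $C$ if at least one of them converges. The terms of $\plam$ are called \emph{sequential}. The letters $M,N,H$, and the unqualified word ``term'', always refer to them.

We define convergence with a Krivine machine. A \emph{stack} $\pi$ is an infinite sequence of parallel terms, and $\bullet$ is the stack $z::z::\cdots$ for a fixed variable $z$. Let $p$ be the least $[0,1]$-valued solution of
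\begin{align*}
p(x,\pi)&=1, & p(AB,\pi)&=p(A,B::\pi),\\
p(\lambda x.A,B::\pi)&=p(A[B/x],\pi), & p(A\oplus B,\pi)&=\tfrac12p(A,\pi)+\tfrac12p(B,\pi),
\end{align*}
\[
p(\por ABC,\pi)=\big(p(A,\bullet)\vee p(B,\bullet)\big)\cdot p(C,\pi).
\]
Thus $p$ is the limit of an increasing sequence $(p_n)$, where $p_n=0$ for $n\le0$ and otherwise $p_n$ is given by the right-hand sides with $p_{n-1}$ in place of $p$. The \emph{probability of convergence} of $A$ is $p(A)\triangleq p(A,\bullet)$.

\begin{lem}\label{lem:eval}
For every term $M$, substitution $\sigma$ by parallel terms and stack $\pi$,
\[
p_n(M\sigma,\pi)\le\sum_H\sem M(H)\,p_n(H\sigma,\pi),\qquad
p(M\sigma,\pi)=\sum_H\sem M(H)\,p(H\sigma,\pi).
\]
In particular, $p(M)=\sum\sem M$.
\end{lem}
\begin{proof}
Put $h_n(M)\triangleq p_n(M\sigma,\pi)$ and $h\triangleq\sup_nh_n$. On $\lambda\vec x.R\vec L$, the machine reaches an instance of $R$ after $|\vec x|+|\vec L|$ steps, with a substitution and a stack that do not depend on $R$. Hence $h_n(M)=h_{n-2}(M')$ if $M$ reduces to $M'$ by a head $\beta$-step, and $h_n(M)=\frac12h_{n-1}(M_1)+\frac12h_{n-1}(M_2)$ if it reduces to $M_1,M_2$ by a choice. The inequality is trivial for hnfs, so it follows by induction on $n$. In the limit it gives $h(M)\le\sem M(h)$.

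The same identities show that head reduction preserves the expectation of $h$. So $h(M)$ is at least the contribution of the hnfs reached within $n$ steps, for every $n$. This gives $h(M)\ge\sem M(h)$. Finally, $p(H)=1$ for every $H$.
\end{proof}

We write $M\cxt N$ if $p(\mathcal C[M])\le p(\mathcal C[N])$ for all sequential contexts $\mathcal C$. By Lemma~\ref{lem:eval} this is the preorder of \cite{CP20}. We write $A\pxt B$ if $p(\mathcal C[A])\le p(\mathcal C[B])$ for all parallel contexts, and $=_{\mathrm{par}}$ for the kernel of $\pxt$.

\subsection{Probabilistic Applicative (Bi)Similarity}

A \emph{labelled Markov chain} gives a distribution $\mathcal P(s,l,\cdot)$ of states for each state $s$ and label $l$. A \emph{simulation} is a preorder $\mathcal R$ such that $s\mathrel{\mathcal R}s'$ implies $\mathcal P(s,l,X)\le\mathcal P(s',l,\mathcal R(X))$ for every label $l$ and set $X$ of states. A \emph{bisimulation} is an equivalence such that related states give the same probability to each class, for each label. Similarity $\precsim$ and bisimilarity $\sim$ are the largest such relations.

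The states of the \emph{applicative chain} of \cite{CP20} are the closed terms and a separate copy $\widetilde H$ of each closed hnf. Its labels are $\tau$ and the closed terms $P$. Its only transitions are
\[
\mathcal P(M,\tau,\widetilde H)=\sem M(H),\qquad\mathcal P(\widetilde{\lambda x.H},P,H[P/x])=1.
\]
PAS and PAB are the similarity and bisimilarity of this chain. We use the following facts.

\begin{prop}[\cite{CP20}]\label{prop:cp}
We have ${\sim}={\precsim}\cap{\precsim}^{op}$. If $M\precsim N$ for closed $M,N$, then $MP\precsim NP$ for all closed $P$, and $\sem M(U)\le\sem N(U)$ for every $\precsim$-upward closed set $U$ of closed hnfs.
\end{prop}

In the next relation the observer keeps every state it has seen, and may run any of them again. Let $\mu$ be a distribution on $r$-tuples of states. A \emph{move} is a pair $(i,l)$ with $1\le i\le r$ and $l$ a label. It produces the distribution on $(r+1)$-tuples
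\[
(\mu\cdot(i,l))(s_1,\dots,s_r,s)\triangleq\mu(s_1,\dots,s_r)\,\mathcal P(s_i,l,s).
\]

\begin{defn}
A \emph{copying simulation} is a relation $\mathcal R$ between distributions on tuples of the same length, such that $\mu\mathrel{\mathcal R}\nu$ implies $\sum\mu\le\sum\nu$ and $\mu\cdot(i,l)\mathrel{\mathcal R}\nu\cdot(i,l)$ for every move. \emph{Copying similarity} $\trianglelefteq$ is the largest one.
\end{defn}

It is a coinductive form of the tests of Larsen and Skou \cite{LS91}, in the version $\alpha::=\omega\mid l.\alpha\mid\alpha\wedge\alpha$ of \cite{BMOW05}. We call these \emph{applicative tests}. Their values are $\omega(s)=1$, $(l.\alpha)(s)=\sum_{s'}\mathcal P(s,l,s')\alpha(s')$ and $(\alpha\wedge\alpha')(s)=\alpha(s)\alpha'(s)$.

\begin{lem}\label{lem:copy}
For closed $M,N$, we have $M\trianglelefteq N$ if and only if $\alpha(M)\le\alpha(N)$ for all $\alpha$.
\end{lem}
\begin{proof}
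By definition, $M\trianglelefteq N$ if and only if no sequence of moves produces a larger mass from $M$ than from $N$. A sequence $(i_1,l_1),\dots,(i_r,l_r)$ describes a tree with root $1$ and an edge labelled $l_j$ from $i_j$ to $j+1$. Read this tree as a test, taking at each node the conjunction over its outgoing edges. Summing out the states from the leaves upwards shows that the mass is the value of the test. Every test has the same values as one obtained in this way.
\end{proof}

\subsection{Tree Tests}

We name the variables $x^k_i$, with $k\ge0$ and $i\ge1$. A term \emph{has level $k$} if its free variables have superscripts below $k$. So the terms of level $0$ are the closed ones. When a hnf is considered at level $k$, we write it as
\begin{equation}\label{eq:hnf}
H=\lambda x^k_1\dots x^k_a.\,yM_1\dots M_b.
\end{equation}
Its \emph{shape} is $\sh(H)\triangleq(y,b-a)$. Its \emph{children} are $H_i\triangleq M_i$ for $i\le b$ and $H_{b+j}\triangleq x^k_{a+j}$ for $j\ge1$, considered at level $k+1$. They are the infinitely many children of the root of its Nakajima tree. A shape of level $k$ is a pair $(y,d)$ where $y$ has superscript at most $k$ and $d\in\mathbb Z$.

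\begin{defn}
\emph{Tests} and \emph{formulas} of level $k$ are the finite expressions
\[
t::=s\triangleright\varphi,\qquad\varphi::=\mathbf1\mid i.t'\mid\varphi\wedge\varphi\mid\varphi\vee\varphi,
\]
where $s$ is a shape of level $k$, $i\ge1$, and $t'$ is a test of level $k+1$. They are evaluated on terms and on hnfs of level $k$, respectively:
\begin{gather*}
(s\triangleright\varphi)(M)\triangleq\sum_{\sh(H)=s}\sem M(H)\,\varphi(H),\qquad\mathbf1(H)\triangleq1,\qquad(i.t')(H)\triangleq t'(H_i),\\
(\varphi\wedge\psi)(H)\triangleq\varphi(H)\psi(H),\qquad(\varphi\vee\psi)(H)\triangleq\varphi(H)\vee\psi(H).
\end{gather*}
A test is \emph{conjunctive} if it contains no $\vee$. At a given level, we write $M\sqsubseteq N$ if $t(M)\le t(N)$ for all tests, and $M\sqsubseteq_\wedge N$ if this holds for all conjunctive tests.
\end{defn}

\begin{exmp}\label{ex:moments}
For a dyadic $r\in[0,1]$, let $\I_r$ be a closed term with $\sem{\I_r}=r\cdot\I$, and put $G_r\triangleq\lambda x.x\I_r$. Since $t'(\I_r)=r\,t'(\I)$, every conjunctive test takes the value $\kappa r^n$ on $G_r$, for some $\kappa\ge0$ and $n\in\N$ independent of $r$. Every $n$ occurs with $\kappa=1$. Hence $G_r\sqsubseteq_\wedge G_0\oplus G_1$ if and only if $r\le\frac12$. On the other hand, a disjunction of two atoms gives the value $r\vee r$ on $G_r$, so $G_{1/2}\not\sqsubseteq G_0\oplus G_1$. These two terms behave as those in \eqref{eq:example}.
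\end{exmp}

\section{Soundness}

We show that each testing preorder is contained in the corresponding contextual preorder.

\subsection{Approximation Lemma}

We first observe that $\sqsubseteq$ is a simulation on trees.

\begin{lem}\label{lem:tree}
At every level:
\begin{enumerate}
\item $H\sqsubseteq H'$ if and only if $\sh(H)=\sh(H')$ and $H_i\sqsubseteq H'_i$ for all $i$.
\item $M\sqsubseteq N$ if and only if $\sem M(U)\le\sem N(U)$ for every $\sqsubseteq$-upward closed set $U$ of hnfs.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), one direction uses the tests $s\triangleright\mathbf1$ and $s\triangleright i.t'$, and the other the monotonicity of the connectives. The ``if'' part of (2) follows from \eqref{eq:layer} and $t(M)=\sem M(t)$.

Assume $M\sqsubseteq N$. By (1) we may suppose that $U$ is nonempty and contained in the set $X$ of hnfs of one shape. The space $[0,1]^X$ is compact and metrisable. Let $\mathcal F$ be the closure in it of the set of formulas. Then $\mathcal F$ is closed under countable products and countable $\vee$. By dominated convergence, every $f\in\mathcal F$, extended by $0$ outside $X$, satisfies $\sem M(f)\le\sem N(f)$.

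Let $H\in U$ and $H'\in X\setminus U$. As $H\not\sqsubseteq H'$, there are $\varphi$ and $c$ with $\varphi(H')<c<\varphi(H)$. The function $\varphi_n\triangleq1-(1-\varphi^n)^{\lceil c^{-n}\rceil}$ is given by a formula, and
\[
\varphi_n(H)\ge1-e^{-(\varphi(H)/c)^n}\to1,\qquad\varphi_n(H')\le\lceil c^{-n}\rceil\varphi(H')^n\to0.
\]
So a cluster point $f_{H,H'}\in\mathcal F$ is $1$ at $H$ and $0$ at $H'$. The indicator of $U$ equals $\bigvee_{H\in U}\prod_{H'\in X\setminus U}f_{H,H'}$, hence belongs to $\mathcal F$.
\end{proof}

To run a context on an unknown term, we allow a set of \emph{holes} $Z$, each with a level. A \emph{filling} $\theta$ maps each hole to a term of its level. A function of fillings is \emph{monotone} if it is monotone for the pointwise order $\sqsubseteq$. A \emph{monomial} is a function $\theta\mapsto\prod_{j=1}^rt_j(\theta Z_j)$, with $r\ge0$, conjunctive tests $t_j$, and holes that may repeat. A \emph{series} is a countable sum of monomials with nonnegative coefficients.

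\emph{Closures} are defined inductively. A closure $c$ is either a variable or a pair $(A,\rho)$, where $A$ is a parallel term that may contain holes and $\rho$ maps each variable to a closure. Closures are well-founded, so they have an ordinal rank. The instance $c\theta$ of a variable is that variable. The instance of $(A,\rho)$ is obtained by filling the holes of $A$, allowing capture, and then substituting $\rho(x)\theta$ for each free $x$. A closure is \emph{sequential} if no disjunction occurs in it at any depth.

\begin{lem}[Approximation Lemma]\label{lem:approx}
For every closure $c$, infinite sequence $\pi$ of closures and $n\in\N$, there is a monotone function $f$ such that
\[
p_n(c\theta,\pi\theta)\le f(\theta)\le p(c\theta,\pi\theta)\quad\text{for all }\theta.
\]
If $c$ and $\pi$ are sequential, then $f$ can be taken to be a series as well.
\end{lem}
\begin{proof}
We use lexicographic induction on $n$ and the rank of $c$, for all $\pi$ and all sets of holes at once. Take $f=0$ if $n=0$, and otherwise $f=1$ if $c$ is a variable. Now let $c=(A,\rho)$ and $\pi=c_1::c_2::\cdots$.
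\begin{itemize}
\item If $A=x$, use the hypothesis for $\rho(x)$, which has smaller rank.
\item If $A=\lambda x.B$, use it at $n-1$ for $(B,\rho[x\mapsto c_1])$ and $c_2::c_3::\cdots$.
\item If $A=BB'$, use it at $n-1$ for $(B,\rho)$ and $(B',\rho)::\pi$.
\item If $A$ is a sum, average the two functions obtained at $n-1$.
\item If $A$ is a disjunction, take $(f_1\vee f_2)f_3$, where the $f_i$ are obtained at $n-1$ for its three components, with the stacks $\bullet,\bullet,\pi$.
\end{itemize}

It remains to treat a hole $A=Z$, say of level $k$. Let $\rho'$ be $\rho$ updated by $x^k_i\mapsto c_i$ for all $i$. Add fresh holes $Z_1,Z_2,\dots$ of level $k+1$, and put $\pi'\triangleq(Z_1,\rho')::(Z_2,\rho')::\cdots$. For $H$ as in \eqref{eq:hnf}, let $\theta_H$ extend $\theta$ by $Z_i\mapsto H_i$.

Run the machine on the instance of $(H,\rho)$ with the stack $\pi\theta$. It pops $a$ entries, pushes $b$ entries, and reaches $\rho'(y)\theta_H$ with the stack $\pi'\theta_H$. Indeed, the first $b$ entries are the instances of $M_1,\dots,M_b$, and the entry in position $b+j$ is $c_{a+j}\theta$, which is the instance of the child $x^k_{a+j}$. Therefore
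\begin{equation}\label{eq:hole}
p_n((H,\rho)\theta,\pi\theta)=p_{n-a-b}(\rho'(y)\theta_H,\pi'\theta_H),
\end{equation}
and likewise for $p$.

For each shape $s=(y,d)$ we get a function $f_s$ by applying the hypothesis to $\rho'(y)$ and $\pi'$. If $y$ has superscript below $k$, then $\rho'(y)=\rho(y)$ has smaller rank than $c$, and we apply it at $n$. Otherwise every hnf of shape $s$ has $a\ge1$, and we apply it at $n-1$. In both cases \eqref{eq:hole} shows that $f_{\sh(H)}(\theta_H)$ lies between $p_n((H,\rho)\theta,\pi\theta)$ and $p((H,\rho)\theta,\pi\theta)$. By Lemma~\ref{lem:eval}, the required bounds hold for
\[
f(\theta)\triangleq\sum_H\sem{\theta Z}(H)\,f_{\sh(H)}(\theta_H).
\]
By Lemma~\ref{lem:tree}(1), $f_{\sh(H)}(\theta_H)$ is monotone in $\theta$ and in $H$. So $f$ is monotone, by Lemma~\ref{lem:tree}(2) and \eqref{eq:layer}.

In the sequential case each $f_s$ is a series. Each of its monomials takes at $\theta_H$ a value $m(\theta)\varphi(H)$, where $m$ is a monomial in the old holes and $\varphi$ is a conjunctive formula. Its contribution to $f$ is the monomial $m(\theta)\cdot(s\triangleright\varphi)(\theta Z)$. Hence $f$ is a series.
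\end{proof}

\subsection{The Soundness Theorem}

\begin{thm}[Soundness]\label{thm:sound}
At every level, $M\sqsubseteq_\wedge N$ implies $M\cxt N$, and $M\sqsubseteq N$ implies $M\pxt N$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:approx} to the closure $(\mathcal C,\mathrm{id})$ and the stack $\bullet$. It shows that $M\mapsto p(\mathcal C[M])$ is a pointwise limit of $[0,1]$-valued monotone functions, which are series if $\mathcal C$ is sequential. A series is monotone for $\sqsubseteq_\wedge$.
\end{proof}

\begin{rem}
The terms $(\lambda x.M)x$ and $M$ agree on all tests, so they are interchangeable in all contexts. Hence abstraction preserves and reflects both $\cxt$ and $\pxt$ on $\plam$. We therefore state the results below for closed terms. They extend to open terms by abstracting the free variables, as in \cite{CP20}.
\end{rem}

\section{Full Abstraction}

We first approximate tests by contexts. We then characterise $\cxt$ and PAS, and end with two negative results.

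\subsection{B\"ohm-out}

Fix a test $t_0$ of level $0$, and let $y_1,\dots,y_v$ be the variables occurring in its shapes. Put $\mathbf U_r\triangleq\lambda u_1\dots u_rw.\,wu_1\dots u_r$. For $K\ge1$, let $\sigma_K$ send $y_j$ to $\mathbf U_{2jK}$ and every other variable to $\Om$.

\begin{lem}\label{lem:bohm}
Let $s=(y_j,d)$ be a shape of level $k$, let $D$ be a closed parallel term, and let $K>|d|+q$ with $q\in\N$. There is a list $\vec Q_K(s,q,D)$ of closed parallel terms, sequential if $D$ is, with the following property. For every $H$ as in \eqref{eq:hnf} with $a,b<K$, the term $(H\sigma_K)\vec Q_K(s,q,D)$ reduces by head $\beta$-steps, none under an abstraction, to
\[
D(H_1\sigma_K)\cdots(H_q\sigma_K)\ \text{ if }\sh(H)=s,\qquad\text{and to some }\Om\vec L\ \text{ otherwise.}
\]
\end{lem}
\begin{proof}
Put $\ell\triangleq(2v+1)K$ and $e\triangleq2jK+1-d$, so that $K<e\le\ell$. The list is $Q_1,\dots,Q_\ell$, where $Q_i\triangleq\sigma_K(x^k_i)$ for $i\le K$,
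\[
Q_e\triangleq\lambda u_1\dots u_{2jK}\,w_1\dots w_{\ell-e}.\,Du_1\dots u_q,
\]
and all other entries are $\Om$. Let $\sh(H)=(y,d')$, so that $|d'|<K$. After $a$ steps we reach $\sigma_K(y)R_1\dots R_{\ell+d'}$, where $R_i=H_i\sigma_K$ for $i\le K+d'$, and $R_{i+d'}=Q_i$ for $i>a$.

If $y$ is not among $y_1,\dots,y_v$, the head is $\Om$. If $y=y_{j'}$, then $\mathbf U_{2j'K}$ brings to the head the term $R_{2j'K+1}=Q_{e'}$, where $e'=2j'K+1-d'$ and $K<e'\le\ell$. This term is $\Om$ unless $e'=e$. Since $|d-d'|<2K$, we have $e'=e$ exactly when $j'=j$ and $d'=d$. In that case $Q_e$ receives $R_1,\dots,R_{2jK}$ and exactly $\ell-e$ further arguments. It returns $DR_1\dots R_q$, and $q\le K+d$.
\end{proof}

\begin{lem}[Definability]\label{lem:define}
There are lists $\vec Q_K$ of closed parallel terms such that $p(M\vec Q_K)\to t_0(M)$ as $K\to\infty$, for every closed $M$. They are sequential if $t_0$ is conjunctive.
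\end{lem}
\begin{proof}
Say that a sequence $(A_K)$ \emph{realises} $r$ if
\[
\sup_{B,\pi}\big|p(A_K,B::\pi)-r\,p(B,\pi)\big|\to0.
\]
Taking $B=z$ and $\pi=\bullet$ shows that then $p(A_K)\to r$. The constant sequence $\I$ realises $1$. If $A_K$ and $A'_K$ realise $r$ and $r'$, then the equations for $p$ show that $A_KA'_K$ realises $rr'$ and that $\por{A_K}{A'_K}{\I}$ realises $r\vee r'$.

For large $K$ we define a list $\vec Q_t$ for each subtest $t$ of $t_0$, and a parallel term $F_\varphi$ for each subformula, omitting $K$ from the notation:
\begin{gather*}
\vec Q_{s\triangleright\varphi}\triangleq\vec Q_K(s,q,\lambda u_1\dots u_q.F_\varphi),\qquad F_{\mathbf1}\triangleq\I,\qquad F_{i.t}\triangleq u_i\vec Q_t,\\
F_{\varphi\wedge\psi}\triangleq F_\varphi F_\psi,\qquad F_{\varphi\vee\psi}\triangleq\por{F_\varphi}{F_\psi}{\I}.
\end{gather*}
Here $q$ bounds the indices of the atoms of $\varphi$. We prove by simultaneous induction that $(M\sigma_K)\vec Q_t$ realises $t(M)$ and that $F_\varphi[H_i\sigma_K/u_i]_i$ realises $\varphi(H)$, for all $M$ and $H$ of the appropriate level.

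The cases of formulas follow from the first paragraph and the induction hypothesis. Let $t=s\triangleright\varphi$. By Lemma~\ref{lem:bohm} and the hypothesis on $\varphi$, the sequence $(H\sigma_K)\vec Q_t$ realises $t(H)$ for each fixed $H$. Call $\varepsilon_K(H)\le1$ the supremum in the definition. By Lemma~\ref{lem:eval}, the corresponding supremum for $M$ is at most $\sum_H\sem M(H)\varepsilon_K(H)$, which tends to $0$ by dominated convergence. Finally, $M\sigma_K=M$ when $M$ is closed.
\end{proof}

\subsection{The Completeness Theorem}

We must show that copying an evaluated term does not break contextual inequalities. The reason is that, on hnfs, conjunctive tests are closed under products.

In this subsection monomials have a single hole, of level $0$, so they are functions on closed terms. For distributions on closed terms, write $\mu\preceq\nu$ if $\mu(m)\le\nu(m)$ for all monomials $m$. Call a $[0,1]$-valued function $f$ on closed terms \emph{positive} if $\mu\preceq\nu$ implies $\mu(f)\le\nu(f)$.

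\begin{lem}\label{lem:positive}
\leavevmode
\begin{enumerate}
\item Pointwise limits and products of positive functions are positive.
\item For every sequential context $\mathcal C$, the function $M\mapsto p(\mathcal C[M])$ is positive.
\item If $f$ is positive, so are $f^\tau(M)\triangleq\sem M(f)$ and $f^P(M)\triangleq f(MP)$, for $P$ closed.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu\preceq\nu$ throughout.

(1) Limits are handled by dominated convergence. Let $f,g$ be positive, and write $f\mu$ for the pointwise product. Monomials are closed under products, so $m\mu\preceq m\nu$ for every monomial $m$. Hence $\mu(mf)\le\nu(mf)$ for every $m$, that is, $f\mu\preceq f\nu$. Applying $g$ gives $\mu(fg)\le\nu(fg)$.

(2) A $[0,1]$-valued series is positive, and the function is a limit of such series by Lemma~\ref{lem:approx}.

(3) On hnfs, the product of $s\triangleright\varphi$ and $s'\triangleright\psi$ is $s\triangleright(\varphi\wedge\psi)$ if $s=s'$, and $0$ otherwise. Also $1=\sum_ss\triangleright\mathbf1$ on hnfs. So for each monomial $m$ the function $m^\tau$ is a sum of conjunctive tests, and is therefore positive. This means that $\sum_M\mu(M)\sem M\preceq\sum_M\nu(M)\sem M$. Applying $f$ gives $\mu(f^\tau)\le\nu(f^\tau)$.

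By Lemma~\ref{lem:define}, $m^P$ is a limit of products of functions $M\mapsto p(MP\vec Q)$ with $\vec Q$ sequential. It is positive by (1) and (2). So the images of $\mu$ and $\nu$ under $M\mapsto MP$ are related by $\preceq$. Applying $f$ gives $\mu(f^P)\le\nu(f^P)$.
\end{proof}

\begin{thm}[Inequational full abstraction]\label{thm:main}
For all closed $M,N\in\plam$,
\[
M\cxt N\iff M\trianglelefteq N\iff M\sqsubseteq_\wedge N.
\]
\end{thm}
\begin{proof}
Theorem~\ref{thm:sound} and Lemma~\ref{lem:define} show that $\cxt$ and $\sqsubseteq_\wedge$ coincide.

Assume $M\trianglelefteq N$. By \eqref{eq:linear}, the applicative test $\tau.Q_1.\tau.\cdots.Q_r.\tau.\omega$ takes the value $p(MQ_1\dots Q_r)$ on $M$. Lemmas~\ref{lem:copy} and~\ref{lem:define} then give $M\sqsubseteq_\wedge N$.

For the converse, we construct for each applicative test $\alpha$ positive functions $f_\alpha,g_\alpha$ such that $\alpha(M)=f_\alpha(M)$ on closed terms and $\alpha(\widetilde H)=g_\alpha(H)$ on closed hnfs. We take the constant $1$ for $\omega$, products for a conjunction, and
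\[
f_{\tau.\alpha}\triangleq(g_\alpha)^\tau,\quad g_{\tau.\alpha}\triangleq0,\qquad f_{P.\alpha}\triangleq0,\quad g_{P.\alpha}\triangleq(f_\alpha)^P.
\]
The last choice is correct because $\alpha(M)$ depends only on $\sem M$, and $\sem{(\lambda x.H)P}=\sem{H[P/x]}$. These functions are positive by Lemma~\ref{lem:positive}. If $M\sqsubseteq_\wedge N$, then $M\preceq N$ as Dirac distributions. So $\alpha(M)\le\alpha(N)$ for all $\alpha$, and Lemma~\ref{lem:copy} applies.
\end{proof}

\begin{rem}
By Lemma~\ref{lem:positive}, $M\cxt N$ implies $\sum_H\sem M(H)\,p(\mathcal C[H])\le\sum_H\sem N(H)\,p(\mathcal C[H])$ for every sequential $\mathcal C$. Thus sampling a term before passing it to a context refutes no contextual inequality.
\end{rem}

\begin{rem}\label{rem:lifting}
In Example~\ref{ex:moments}, the sets $\{G_0,G_{1/2},G_1\}$ and $\{G_0,G_{3/4},G_1\}$ are both three-element chains for $\cxt$. Yet $G_{1/2}\cxt G_0\oplus G_1$, while $G_{3/4}\not\cxt G_0\oplus G_1$. So $\cxt$ on terms cannot be recovered from $\cxt$ on hnfs by any lifting that depends only on the weights and on the order between the points of the supports.
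\end{rem}

\subsection{The Order of $\mathcal D^\infty$}

We recall the interpretation of \cite{EPT11}, written with generating functions. Let $W$ be the least set that contains every sequence $d=(m_1,m_2,\dots)$ of finite multisets over $W$ in which almost all $m_i$ are empty. Write $m::d$ for prefixing and $\star$ for the sequence of empty multisets. Take an indeterminate $X_{x,e}$ for each variable $x$ and each $e\in W$, and put $X_x^m\triangleq\prod_{e\in m}X_{x,e}$. The denotation of $M$ is a family $(\den M_d)_{d\in W}$ of power series with nonnegative coefficients:
\[
\den x_d=X_{x,d},\qquad\den{MN}_d=\sum_m\den M_{m::d}\prod_{e\in m}\den N_e,\qquad\den{M\oplus N}_d=\tfrac12\den M_d+\tfrac12\den N_d,
\]
and $\den{\lambda x.M}_{m::d}$ is the coefficient of $X_x^m$ in $\den M_d$, seen as a series in the $X_{x,e}$. Denotations are ordered coefficientwise. We use two published results.

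\begin{prop}\label{prop:adequacy}
\leavevmode
\begin{enumerate}
\item \emph{(Adequacy \cite{EPT11}.)} If $M$ is closed, then $\sum\sem M$ is the sum of the $\den M_d$ over those $d$ whose multisets contain only $\star$.
\item \emph{(Strong adequacy \cite{LP19}.)} For all $M$ and $d$, we have $\den M_d=\sum_H\sem M(H)\den H_d$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:model}
For all closed $M,N\in\plam$, we have $M\cxt N$ if and only if $\den M\le\den N$.
\end{thm}
\begin{proof}
If $\den M\le\den N$, then $\den{M\vec Q}\le\den{N\vec Q}$ for all closed $\vec Q$, so $p(M\vec Q)\le p(N\vec Q)$ by adequacy. Lemma~\ref{lem:define} and Theorem~\ref{thm:main} give $M\cxt N$.

For the converse, let $w$ be a product of indeterminates whose variables have superscripts below $k$. We claim that the coefficient of $w$ in $\den M_d$, as a function of the term $M$ of level $k$, is a countable nonnegative combination of conjunctive tests. With Theorem~\ref{thm:main}, the case $k=0$ concludes the proof.

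For $d=(m_1,m_2,\dots)$ put $|d|\triangleq1+\sum_i\sum_{e\in m_i}|e|$, and let $|w|$ be the sum of the $|e|$ over the factors $X_{x,e}$ of $w$. We argue by induction on $|w|+|d|$, for all $k$. Let $w'\triangleq w\prod_iX_{x^k_i}^{m_i}$, so that $|w'|<|w|+|d|$. For $H$ as in \eqref{eq:hnf}, the coefficient of $w$ in $\den H_d$ is the coefficient of $w'$ in
\begin{equation}\label{eq:coef}
\sum_{e=(n_1,n_2,\dots)\in W}X_{y,e}\prod_{i\ge1}\prod_{e'\in n_i}\den{H_i}_{e'}.
\end{equation}
To see this, note that $x^k_{a+j}$ occurs only as the child $H_{b+j}$. Extracting the coefficient therefore forces $n_{b+j}=m_{a+j}$ for all $j\ge1$, and what remains is the definition of $\den H_d$.

The coefficient of $w'$ in \eqref{eq:coef} is a finite sum of products of coefficients of some $w''$ in some $\den{H_i}_{e'}$. The indexing of this sum depends on $H$ only through $y$, and
\[
|w''|+|e'|\le|w'|-|e|+|e'|<|w|+|d|.
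\]
By the induction hypothesis, on the hnfs of each shape the coefficient is a nonnegative combination of conjunctive formulas. Strong adequacy and summation over the shapes prove the claim.
\end{proof}

\subsection{PAS and Parallel Contexts}

\begin{thm}\label{thm:pas}
For all closed $M,N\in\plam$,
\[
M\precsim N\iff M\sqsubseteq N\iff M\pxt N.
\]
\end{thm}
\begin{proof}
The second equivalence follows from Theorem~\ref{thm:sound} and Lemma~\ref{lem:define}.

Extend $\sqsubseteq$ to the applicative chain by relating $\widetilde H$ to $\widetilde{H'}$ whenever $H\sqsubseteq H'$. This preorder satisfies the simulation condition for $\tau$ by Lemma~\ref{lem:tree}(2). It is preserved by application, because $\pxt$ is. As tests depend only on $\sem\cdot$, it follows that $\lambda x.H\sqsubseteq\lambda x.H'$ implies $H[P/x]\sqsubseteq H'[P/x]$. So it is a simulation, and $M\sqsubseteq N$ implies $M\precsim N$.

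For the converse, fix a test $t_0$ of level $0$. For large $K$ we define $[0,1]$-valued functions $f^K_t$ and $g^K_\varphi$ on closed terms, for the subtests and subformulas of $t_0$. If $t=s\triangleright\varphi$ and $q$ bounds the indices of the atoms of $\varphi$, then
\[
f^K_t(P)\triangleq\sem{P\vec Q_K(s,q,\mathbf U_q)}(g^K_\varphi),\qquad g^K_{i.t'}(P)\triangleq f^K_{t'}\big(P(\lambda u_1\dots u_q.u_i)\big).
\]
The constant $\mathbf1$ and the connectives are interpreted pointwise. All the terms used here are sequential. By Proposition~\ref{prop:cp} and \eqref{eq:layer}, these functions are monotone for $\precsim$.

We show by induction on $t$ that $f^K_t(M\sigma_K)\to t(M)$ for all $M$ of the level of $t$. By \eqref{eq:linear}, $f^K_t(P)$ depends only on $\sem P$, and
\[
f^K_t(M\sigma_K)=\sum_H\sem M(H)\,f^K_t(H\sigma_K).
\]
Fix $H$ and let $K$ be large. By Lemma~\ref{lem:bohm}, $f^K_t(H\sigma_K)$ is $0$ if $\sh(H)\ne s$. Otherwise it is the value of $g^K_\varphi$ at $\lambda w.w(H_1\sigma_K)\cdots(H_q\sigma_K)$. There each atom $i.t'$ takes the value $f^K_{t'}(H_i\sigma_K)$, which tends to $t'(H_i)$. So $f^K_t(H\sigma_K)\to t(H)$, and dominated convergence completes the induction. On closed terms, $t_0$ is thus a limit of $\precsim$-monotone functions.
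\end{proof}

\begin{cor}[\cite{CP20}]\label{cor:pab}
For closed $M,N\in\plam$, we have $M=_{\mathrm{cxt}}N$ if and only if $M\sim N$.
\end{cor}
\begin{proof}
Since $a\vee b=a+b-ab$, every test is an integer combination of conjunctive tests. So $\sqsubseteq$ and $\sqsubseteq_\wedge$ have the same kernel. Apply Theorems~\ref{thm:main} and~\ref{thm:pas} and Proposition~\ref{prop:cp}.
\end{proof}

\subsection{Parallel Disjunction Does Not Restore Full Abstraction}

We now let the compared terms contain disjunctions. We need a Context Lemma for them.

\begin{lem}\label{lem:context}
Let $A,B$ be closed parallel terms. If $p(A,\pi)\le p(B,\pi)$ for all $\pi$, then $A\pxt B$.
\end{lem}
\begin{proof}
Let $u\ne z$ be a variable. We prove by induction on $n$ that
\[
p_n(E[A/u],\pi[A/u])\le p(E[B/u],\pi[B/u])
\]
for all parallel terms $E$ and stacks $\pi$. If $E$ is a variable other than $u$, the right-hand side is $1$. If $E$ is not a variable, unfold one equation on both sides and use the induction hypothesis. The substitutions commute with this step because $A$ and $B$ are closed. If $E=u$, apply the case just proved to the closed term $A$:
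\[
p_n(A,\pi[A/u])\le p(A,\pi[B/u])\le p(B,\pi[B/u]).
\]
To conclude, take $E=\mathcal C[u]$ with $u$ fresh, and $\pi=\bullet$.
\end{proof}

There is more than one way to define the hnfs of parallel terms, since a disjunction may wait on a bound variable. The next theorem does not depend on this choice.

\begin{thm}\label{thm:conj}
Let $\sem\cdot$ map closed parallel terms to distributions on some set of values, so that:
\begin{enumerate}
\item $\sum\sem A=p(A)$;
\item $\sem{A\oplus B}=\frac12\sem A+\frac12\sem B$;
\item if $A$ contains no $\oplus$, then the support of $\sem A$ has at most one element.
\end{enumerate}
Consider any labelled Markov chain on closed parallel terms and values in which the only transitions of a term $A$ are the $\tau$-transitions given by $\sem A$. Then, on closed parallel terms, its similarity differs from $\pxt$ and its bisimilarity differs from $=_{\mathrm{par}}$.
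\end{thm}
\begin{proof}
Define
\[
A_1\triangleq\lambda x.\por xx\I,\qquad A_2\triangleq\lambda x.\por x\Om{(\por x\Om\I)},\qquad B\triangleq\lambda x.\por x\Om\I.
\]
Take a stack $C::\pi$, and put $q\triangleq p(C)$ and $r\triangleq p(\I,\pi)$. On this stack the three terms converge with probabilities $(2q-q^2)r$, $q^2r$ and $qr$. The third is the average of the first two, so Lemma~\ref{lem:context} gives
\[
A_1\oplus A_2=_{\mathrm{par}}B.
\]
On the other hand $A_1\not\pxt B$, since the argument $\Om\oplus\I$ yields $\frac34$ and $\frac12$.

By (1) and (3), $\sem{A_1}$ and $\sem B$ are Dirac distributions, say on $V$ and $V'$. Suppose that similarity is $\pxt$. Then $A_1\oplus A_2\precsim B$. By (2) the left-hand term reaches $V$ with probability at least $\frac12$, so $V\precsim V'$. The preorder generated by $\precsim$ and the pair $(A_1,B)$ is then a simulation. Hence $A_1\precsim B$, and so $A_1\pxt B$, a contradiction. If bisimilarity is $=_{\mathrm{par}}$, the same argument gives $V\sim V'$ and then $A_1\sim B$, again a contradiction.
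\end{proof}

\begin{rem}
Condition (1) says that we use head reduction with the rule for disjunction of \cite{CDSV15}. One could instead add that rule verbatim to the big-step head spine semantics of \cite{CP20}, firing it on open terms and counting a free variable as convergent. Then full abstraction fails even earlier, because PAS is unsound. The terms $\por x\Om\I$ and $\I$ have the same semantics, so they are bisimilar as open terms. But the context $(\lambda xy.y[\cdot])\Om\I$ diverges on the first and converges on the second.
\end{rem}

\subsection{The Contextual Preorder is Undecidable on Normal Forms}

\emph{Finite normal forms} are given by $F::=\Om\mid F\oplus F\mid\lambda x.F\mid yF_1\dots F_b$. Their semantics is computable, with finite support and dyadic weights. Conversely, a finite sum $\sum_jr_jH^j$ of such hnfs, with dyadic weights of total at most $1$, is the semantics of a finite normal form. We denote that term by the sum.

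The proof below reduces to the nonnegativity of a polynomial expression, in the spirit of the undecidability of query containment under bag semantics \cite{IR95}.

\begin{thm}\label{thm:undec}
On closed finite normal forms, $\precsim$ and $=_{\mathrm{cxt}}$ are decidable, whereas $\cxt$ is $\Pi^0_1$-complete.
\end{thm}
\begin{proof}
\emph{Upper bounds.} Lemma~\ref{lem:tree} reduces $M\sqsubseteq N$ to comparisons between the children of the hnfs in two finite supports. Only finitely many are needed, because two hnfs of the same shape have equal children beyond their explicit arguments. Children are variables or proper subterms. So the maximal size decreases until we compare two variables, which are related exactly when equal. By Theorem~\ref{thm:pas} and Corollary~\ref{cor:pab}, this decides $\precsim$ and $=_{\mathrm{cxt}}$. The values of tests are computable rationals, so $\cxt$ is $\Pi^0_1$ by Theorem~\ref{thm:main}.

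\emph{A reachability problem.} A \emph{rule} $(a,b,a',b')\in\N^4$ allows the steps $aq+b\to a'q+b'$ for all $q\in\N$. Given finitely many rules and $n_0,n_1\in\N$, it is $\Sigma^0_1$-hard to decide whether $n_0\to^*n_1$. Indeed, take a two-counter machine \cite{M67} with states $0,\dots,\ell-1$ that empties its counters before halting. Code the state $i$ with counters $c_1,c_2$ by $\ell\,2^{c_1}3^{c_2}+i$. Increment, decrement and zero test of the first counter are the rules
\[
\ell q+i\to2\ell q+i',\qquad2\ell q+i\to\ell q+i',\qquad\ell(2q+1)+i\to\ell(2q+1)+i'.
\]
The second counter is treated likewise, with two rules for the zero test.

\emph{An inequality on multisets.} For a polynomial $f\in\N[\xi_1,\xi_2,\xi_3]$ and a finite multiset $S$ over $\N^3$, put
\[
\chi_f(S)\triangleq\prod_{(n,n',q)\in S}f(2^n,2^{n'},2^q).
\]
Let $g$ be the product, over all rules, of $(\xi_1-2^b\xi_3^a)^2+(\xi_2-2^{b'}\xi_3^{a'})^2$. Write $g=g_+-g_-$, where $g_+$ and $g_-$ have coefficients in $\N$. Define the integer-valued function
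\[
\Phi\triangleq\big(\chi_{1+g_+}-\chi_{1+g_-}\big)^2+\big((4^{n_1}+1)\chi_{1+\xi_1^2}-(4^{n_0}+1)\chi_{1+\xi_2^2}\big)^2-1.
\]
We have $\Phi(S)<0$ exactly when both squares vanish. Since $g\ge0$, the first vanishes exactly when each $(n,n',q)\in S$ describes a step $n\to n'$ with parameter $q$.

By Zsigmondy's theorem \cite{Z92}, for every $n\ge1$ there is a prime modulo which $4$ has order $2n$. This prime divides $4^n+1$ but no $4^m+1$ with $0\le m<n$. So the numbers $4^n+1$, for $n\ge0$, are multiplicatively independent. The second square therefore vanishes exactly when, as multisets,
\begin{equation}\label{eq:balance}
[\,n\mid(n,n',q)\in S\,]+[n_1]=[\,n'\mid(n,n',q)\in S\,]+[n_0].
\end{equation}
The steps of a path from $n_0$ to $n_1$ satisfy \eqref{eq:balance}. Conversely, let $S$ consist of steps, and suppose that $n_1$ is not reachable from $n_0$. A step with a reachable source has a reachable target. So the right-hand side of \eqref{eq:balance} has strictly more reachable elements than the left-hand side, and \eqref{eq:balance} fails. Hence $\Phi(S)\ge0$ for all $S$ if and only if $n_0\not\to^*n_1$.

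\emph{The terms.} Since $\chi_f\chi_{f'}=\chi_{ff'}$ and $\chi_1=1$, we can compute an expansion $\Phi=\sum_jc_j\chi_{f_j}$, with $c_j\in\mathbb Z$ and $f_j=\sum_\gamma f_{j,\gamma}\xi^\gamma\in\N[\xi_1,\xi_2,\xi_3]$. Let $e$ bound the degrees of the $f_j$. Let $2^L$ bound $\sum_j|c_j|$ and all the $f_j(1,1,1)$. Write $y$ for $x^0_1$, and $y_r$ for a finite normal form with semantics $r\cdot y$. Define
\begin{gather*}
F_j\triangleq\sum_\gamma2^{-L}f_{j,\gamma}\cdot\big(y\;y_{2^{\gamma_1-e}}\;y_{2^{\gamma_2-e}}\;y_{2^{\gamma_3-e}}\big),\\
M\triangleq\sum_{c_j<0}2^{-L}|c_j|\cdot\lambda y.yF_j,\qquad N\triangleq\sum_{c_j>0}2^{-L}c_j\cdot\lambda y.yF_j.
\end{gather*}
Let $t'=s\triangleright\varphi$ be a conjunctive test of level $1$. Suppose that $\varphi$ has $k_i$ atoms of index $i$, for $i=1,2,3$. Every test $t''$ satisfies $t''(y_r)=r\,t''(y)$, and the children of index above $3$ are fixed variables. Hence
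\[
t'(F_j)=\kappa\,2^{-L-e(k_1+k_2+k_3)}f_j(2^{k_1},2^{k_2},2^{k_3}),
\]
for some $\kappa\ge0$ independent of $j$. Every triple occurs with $\kappa=1$: take $s=(y,3)$ and atoms $i.((y,0)\triangleright\mathbf1)$.

Now let $t$ be a conjunctive test of level $0$, and let $S$ be the multiset of the triples of its atoms of index $1$. The other children of $\lambda y.yF_j$ are fixed variables. So $t(\lambda y.yF_j)=\kappa'\chi_{f_j}(S)$ for some $\kappa'\ge0$ independent of $j$, and every $S$ occurs with $\kappa'>0$. Therefore
\[
t(N)-t(M)=2^{-L}\kappa'\,\Phi(S).
\]
By Theorem~\ref{thm:main}, $M\cxt N$ if and only if $n_0\not\to^*n_1$.
\end{proof}

\section{Conclusion}

We have lifted the full abstraction results for probabilistic head reduction from the equivalence to the preorder. For closed $M,N\in\plam$, the following are equivalent (Lemma~\ref{lem:copy}, Theorems~\ref{thm:main} and~\ref{thm:model}):
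\begin{enumerate}
\item $M\cxt N$;
\item $M$ is below $N$ for copying similarity;
\item $N$ passes every applicative test with at least the same probability as $M$;
\item the same holds for every conjunctive tree test;
\item the denotation of $M$ in $\mathcal D^\infty$ is pointwise below that of $N$.
\end{enumerate}
Allowing disjunction in the tree tests, or in the contexts, yields exactly PAS (Theorem~\ref{thm:pas}). The two preorders have the same kernel, PAB, but only PAS is decidable on finite normal forms (Theorem~\ref{thm:undec}).

Parallel disjunction does not make PAS fully abstract for the extended calculus (Theorem~\ref{thm:conj}). The counterexample works because contexts cannot copy the outcome of a choice between two guarded functions. We leave open whether a non-lazy calculus with both parallel disjunction and a sampling primitive has a fully abstract PAS.

\end{document}
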